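\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\toba}{\mathfrak B}
\newcommand{\A}{\mathbb A}
\newcommand{\s}{\mathbb S}
\newcommand{\Tw}{\mathcal T}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\newtheorem{exa}[lema]{Example}

\begin{document}

\title[On deformations of $R$-matrices of Nichols algebras]
{On deformations of $R$-matrices of Nichols algebras over non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

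\begin{abstract}
Let $V$ be a simple Yetter-Drinfeld module over a finite group, in
characteristic zero, whose support is a faithful rack generating the group.
When the Nichols algebra of $V$ is finite-dimensional, it carries a solution
$R_t$ of the braid equation, which defines a knot polynomial in $t$. For $t$
not a root of unity, we determine all first order deformations of $R_t$, and we
prove that a formal deformation changes the polynomial only by a substitution
in $t$. For the $12$-dimensional Fomin-Kirillov algebra this answers a question
of Garoufalidis and Li: the $R$-matrix has non-trivial deformations, but none
of them gives a new knot invariant.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the deformation theory of the solutions of the
braid equation that come from finite-dimensional Nichols algebras, over an
algebraically closed field $\kk$ of characteristic $0$. Garoufalidis and
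Kashaev \cite{GK} attached to such an algebra $B=\toba(V)$ a solution
$R_t\in\End(B\ot B)$, $t\in\kk^\times$, and hence a knot polynomial $J_K(t)$.
Garoufalidis and Li \cite{GL} computed this polynomial for the Fomin-Kirillov
algebra $\FK_3$, a Nichols algebra of dimension $12$ over $\s_3$. Following a
suggestion of Kashaev, they asked whether its $R$-matrix has non-trivial
deformations, and whether these deform the polynomial \cite[\S 5.1]{GL}. They
point out that, to first order, this is a system of $12^6$ linear equations in
$12^4$ unknowns over $\mathbb Q(t)$.

\smallbreak
The cohomology that governs such questions was introduced by Eisermann, who
studied it for the solutions defined by racks \cite{E1,E2}. Deformations of the
multiparameter $R$-matrices of $\mathfrak{gl}(N)$ were found in \cite{FG}, and
all solutions on a space of dimension $2$ are listed in \cite{Hi}. These results
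do not apply to $R_t$ when $V$ is not of diagonal type, and to our knowledge no
such case was known.

Let $V$ be a simple Yetter-Drinfeld module over a finite group $G$, admissible
in the sense of Definition \ref{def:adm}; this covers $\FK_3$, $\FK_4$, $\FK_5$
and the other examples in characteristic $0$ tabulated in \cite{HLV}. For
$s\in\kk^\times$, let $\varphi_s$ be the automorphism of $B$ that acts by $s^n$
in degree $n$. Then $R_t$ lies in the evident family of solutions
\begin{equation}\label{eq:family}
R_{t,s,u}=u\,(\varphi_s\ot\id)\,R_t\,(\varphi_s^{-1}\ot\id),
\qquad t,s,u\in\kk^\times .
\end{equation}
A first order deformation splits according to its \emph{weight}, the amount by
which it raises the total degree on $B\ot B$. We proceed in three steps:
\begin{enumerate}
\item[$(a)$] deformations of negative weight are trivial;
\item[$(b)$] those of weight zero are determined by a deformation of the
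braiding of $V$, and are tangent to \eqref{eq:family};
\item[$(c)$] those of positive weight come from twists of the coalgebra $B$.
\end{enumerate}

To state the results, let $B^+=\ker\eps$, let the index $e$ denote the component
of trivial $G$-degree, and set
$$
\Tw(V)=\frac{\{r\in(B^+\ot B^+)_e:\ r\ot1+(\Delta\ot\id)r=1\ot r+(\id\ot\Delta)r\}}
{\{\Delta(z)-z\ot1-1\ot z:\ z\in B^+_e\}} .
$$
This space is dual to the space of minimal relations of $\toba(V^*)$ of trivial
$G$-degree. We write $\widehat r$ for left multiplication by $r$ in the braided
tensor product algebra $B\ot B$, and $H^2(R_t)$ for the space of first order
deformations of $R_t$ modulo changes of basis of $B$.

\begin{mainthm}\label{thm:A}
Let $V$ be admissible and let $t\in\kk^\times$ not be a root of unity. Then
$$H^2(R_t)\simeq\kk^3\oplus\Tw(V).$$
The first summand consists of the tangent vectors to \eqref{eq:family}, and the
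second is embedded by $r\mapsto[R_t,\widehat r\,]$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $V$ and $t$ be as above, and let $P\in\End(B\ot B)[[\hbar]]$ be a solution
of the braid equation with $P\equiv R_t \bmod \hbar$. Then there is
$t'\in t+\hbar\kk[[\hbar]]$ such that, for every knot $K$, the invariant of $K$
defined by $P$ equals $J_K(t')\id$.
\end{mainthm}

For $\FK_3$ the space $H^2(R_t)$ has dimension $6$, and the linear system of
\cite{GL} has exactly $148$ independent solutions, see Corollary \ref{cor:FK}.
Example \ref{exa:FK} gives an explicit deformation outside \eqref{eq:family}.
So the first half of the question has a positive answer and, by Theorem
\ref{thm:B}, the second half has a negative one. We do not treat the case where
$t$ is a root of unity.

Section \ref{sec:prelim} fixes the notation, proves that the braiding of $V$
deforms only by scalars, and collects the properties of $R_t$ that we need. In
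Section \ref{sec:first} we carry out steps $(a)$, $(b)$ and $(c)$, prove Theorem
\ref{thm:A} and apply it to the Fomin-Kirillov algebras. Section
\ref{sec:formal} deals with formal deformations and contains the proof of
Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Let $M$ be a free module of finite rank over a commutative ring. For
$P\in\End(M\ot M)$, we denote by $P_i$ the operator $P$ acting on the factors
$i,i+1$ of a tensor power of $M$. A \emph{solution} is an invertible $P$ with
$P_1P_2P_1=P_2P_1P_2$. Two solutions are \emph{conjugate} if they are conjugate
by $f\ot f$ for some automorphism $f$ of $M$. For $x\in M$ and $\xi\in M^*$ we
have the usual transfer operators
$$
T^P_n(x,\xi)=(\id^{\ot n}\ot\,\xi)\,P_n\cdots P_1\,(x\ot-)\in\End(M^{\ot n}).
$$
By the braid equation, $T^P_n(x,\xi)$ commutes with $P_1,\dots,P_{n-1}$.

Put $\A=\kk[\hbar]/(\hbar^2)$. If $P$ is a solution over $\kk$, a \emph{cocycle}
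of $P$ is an operator $m$ such that $P+\hbar m$ is a solution over $\A$.
Conjugation by $\id+\hbar a$ adds to $m$ the \emph{coboundary}
$\partial a=[P,a\ot\id+\id\ot a]$. As in \cite{E1}, $H^2(P)$ is the space of
cocycles modulo coboundaries.

\subsection{Admissible Yetter-Drinfeld modules}
We refer to \cite{AS} for Nichols algebras. A Yetter-Drinfeld module over a
finite group $G$ is a $G$-module $V=\bigoplus_{g}V_g$ with
$hV_g=V_{hgh^{-1}}$. Its braiding is $c(x\ot y)=gy\ot x$ for $x\in V_g$, and
$x_g$ denotes the component of $x$ in $V_g$. The Nichols algebra
$B=\toba(V)=\bigoplus_nB(n)$ is generated by $B(1)=V$, which is its space of
primitive elements. The component $B(n)\to V\ot B(n-1)$ of $\Delta$ is injective
for $n\geq1$.

A braid acts on $V_{g_1}\ot\dots\ot V_{g_n}$ as an element of $G^n$ followed by
a permutation. Hence the braid group acts on $V^{\ot n}$ through a finite group.
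The antipode $S$ of the tensor algebra $T(V)$ acts on $V^{\ot n}$ as $(-1)^n$
times the half twist, so it has finite order on $V^{\ot n}$ and on $B(n)$.

\begin{definition}\label{def:adm}
We call $V$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $V$ is simple, and $G$ acts faithfully on $V$ and is generated by
$X=\supp V$;
\item[(ii)] the rack $X$ is faithful, that is, $g^{-1}g'\notin Z(G)$ for
distinct $g,g'\in X$;
\item[(iii)] $\dim\toba(V)<\infty$.
\end{enumerate}
\end{definition}

The modules over $\s_n$ that define $\FK_n$, $n=3,4,5$, are admissible. So are
the other examples in characteristic $0$ listed in \cite{HLV}, with $G$ the
subgroup of $\mathrm{GL}(V)$ generated by the support, because their racks are
faithful and indecomposable.

\emph{In what follows $V$ is admissible.} Then $V_e=0$, since a non-zero element
of $V_e$ would generate a polynomial algebra. If some element of $X$ is central,
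then $G$ is cyclic and $\dim V=1$.

\begin{lema}\label{lem:skewV}
Let $b\in\End V$ and $h\in G$ be such that $b\ot h+\id\ot b$ commutes with $c$.
If $h=e$, then $b$ is a scalar. If $h\notin Z(G)$ or $h\in X$, then
$b\in\kk(\id-h)$.
\end{lema}

\begin{proof}
For $g,g'\in X$, $x\in V_g$ and $y\in V$, the hypothesis reads
$$
(g'h-g)y\ot(bx)_{g'}+\delta_{g',g}\;gb(y)\ot x-\delta_{g',hgh^{-1}}\;b(gy)\ot hx=0 .
$$
If $h=e$, this says that $b$ preserves the grading and commutes with $G$, and
Schur's Lemma applies. If $h\notin Z(G)$, choose $g'=g\in X$ not commuting with
$h$. Then $b(y)\ot x=(\id-h)y\ot(bx)_g$, which gives the claim. If $h\in X$ is
central, then $\dim V=1$ and $h\neq\id$, so the claim is clear.
\end{proof}

The next result is a version for Yetter-Drinfeld modules of Eisermann's results
on rack operators. The use of an auxiliary strand as a homotopy is taken from
\cite{E1,E2}.

\begin{prop}\label{prop:c}
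$H^2(c)$ is spanned by the class of $c$.
\end{prop}

\begin{proof}
Let $m$ be a cocycle, $x\in V_g$ and $\xi\in(V_{g'})^*$, and put
$a=(\id\ot\,\xi)m(x\ot-)$. Then
$T_2^{c+\hbar m}(x,\xi)=\xi(x)\,g\ot g+\hbar(a\ot g'+g\ot a)$, so
\begin{equation}\label{eq:c}
\xi(x)\,[m,g\ot g]+[c,\,a\ot g'+g\ot a]=0 .
\end{equation}
Taking $g'=g$ and $\xi(x)=1$, we get
$(g\ot g)m(g\ot g)^{-1}-m=\partial(ag^{-1})$. Thus $G$ acts trivially on
$H^2(c)$, and after averaging we may assume that $m$ commutes with $G$.

Now \eqref{eq:c} shows that Lemma \ref{lem:skewV} applies to $b=g^{-1}a$ and
$h=g^{-1}g'$. By condition (ii), $a\in\kk g$ if $g'=g$, and $a\in\kk(g-g')$
otherwise. Hence
$$
m(x\ot y)=gy\ot A_0x+\sum_{g'\neq g}(g-g')y\ot(A_1x)_{g'},\qquad x\in V_g,
$$
for unique $A_0,A_1\in\End V$ with $A_0V_g\subseteq V_g$ and $(A_1V_g)_g=0$ for
all $g$. By uniqueness, both commute with $G$. So $A_0$ is a scalar $\lambda$,
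and $m=\lambda c-\partial A_1$.
\end{proof}

\subsection{The $R$-matrix}
\emph{We fix $t\in\kk^\times$, not a root of unity, and write
$\varphi=\varphi_t$ and $R=R_t$.} Write
$(\Delta\ot\id)\Delta(x)=x^{(1)}\ot x^{(2)}\ot x^{(3)}$, with $x^{(2)}$
homogeneous of $G$-degree $g(x^{(2)})$. Then
\begin{equation}\label{eq:R}
R(x\ot y)=x^{(1)}\Big(g(x^{(2)})\cdot\varphi\big(S(x^{(3)})\,y\big)\Big)\ot x^{(2)} .
\end{equation}
This is a solution by \cite[Theorems 3.5 and 3.6]{GK}; for $\FK_3$ it is the
matrix of \cite{GL}. It commutes with $G$ and preserves the $G$-degree and the
total degree. For $y\in B$ and $v\in V_g$,
\begin{equation}\label{eq:low}
R(1\ot y)=\varphi y\ot1,\qquad
R(v\ot y)=(1-t)\,v\,\varphi(y)\ot1+g\varphi y\ot v .
\end{equation}

\begin{lema}\label{lem:R}
\begin{enumerate}
\item[(i)] $R$ commutes with $\widehat{\Delta(x)}$ for all $x\in B$.
\item[(ii)] $\ker(R-\id)=\Delta(B)$.
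\item[(iii)] For $n\geq1$, the component $B(n)\to V\ot B(n-1)$ of
$x\mapsto R(x\ot1)$ is injective.
\end{enumerate}
\end{lema}

\begin{proof}
(i) By \eqref{eq:low},
$T^R_2(v,\eps)=(1-t)\widehat{\Delta(v)}\,(\varphi\ot\varphi)$ for $v\in V$, and
$V$ generates $B$.

(ii) The map $x\ot y\mapsto\Delta(x)(1\ot y)$ is bijective. Let $U_n$ be the
image of $B\ot\bigoplus_{j\leq n}B(j)$. For $y\in B(n)$ we have
$R(1\ot y)=t^ny\ot1=t^n\Delta(y^{(1)})(1\ot Sy^{(2)})$. By (i), $R$ preserves
$U_n$ and acts on $U_n/U_{n-1}\simeq B\ot B(n)$ as $t^n\id\ot S$. This operator
does not have the eigenvalue $1$ if $n\geq1$, and $U_0=\Delta(B)$ is fixed.

(iii) Let $\Phi(x)=x^{(1)}\varphi S(x^{(2)})$. The braided Hopf algebra axioms
give
$$
\Delta\Phi(x)=(\id\ot\,\Phi)R(x\ot1),\qquad
\Phi(vx)=v\,\Phi(x)-t\,(g\cdot\Phi(x))\,v\quad(v\in V_g).
$$
The operator $\id-t\,c_{n-1}\cdots c_1$ is invertible on $V^{\ot n}$, because
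$c_{n-1}\cdots c_1$ has finite order. By the second formula and induction,
$\Phi$ is onto, hence bijective. Now (iii) follows from the first formula and
the injectivity of $\Delta:B(n)\to V\ot B(n-1)$.
\end{proof}

\section{First order deformations}\label{sec:first}

An operator on $B\ot B$ has \emph{bidegree} $(\alpha,\beta)$ if it maps
$B(i)\ot B(j)$ to $B(j+\beta)\ot B(i+\alpha)$ for all $i,j$. Its weight is then
$\alpha+\beta$. We picture it as a crossing, at which the degree of the first
strand changes by $\alpha$ and that of the second by $\beta$. By \eqref{eq:R},
the components of $R$ have bidegrees $(-k,k)$ with $k\geq0$. The component of
bidegree $(0,0)$ is
$$R^0(x\ot y)=g\varphi y\ot x,\qquad x\in B_g .$$
On each side of the braid equation, three strands cross pairwise. We number them
by their initial positions. Strand $1$ is the first strand at both of its
crossings, and strand $3$ is the second strand at both of its crossings.

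Since $R$ has weight $0$, the components of a cocycle of each weight are
cocycles, and $H^2(R)=\bigoplus_wH^2(R)^w$. In this section, cocycle means
cocycle of $R$.

\subsection{Negative weight}

\begin{lema}\label{lem:supp}
Let $m$ be a cocycle of weight $w$, and let $(\alpha,\beta)$ be the bidegree of
a non-zero component of $m$. If $w\leq0$, then $\alpha\leq0$. If $w\geq0$, then
$\beta\geq0$.
\end{lema}

\begin{proof}
Otherwise some component has $\alpha>0>\beta$. Let $m'$ be the component with
the largest $\alpha$. Consider the part of the cocycle equation in which strand
$1$ changes its degree by $\alpha$ and strand $3$ by $\beta$. As $R$ cannot
raise the degree of strand $1$ or lower that of strand $3$, $m$ must sit at the
crossing of these two strands. By the maximality of $\alpha$, this part is
$R^0_2\,m'_1\,R^0_2=R^0_1\,m'_2\,R^0_1$. Evaluating on $x\ot1\ot y$, we obtain
$m'(\id\ot\,\varphi)=(\varphi\ot\id)m'$. So $t^\beta=1$, a contradiction.
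\end{proof}

\begin{lema}\label{lem:vac}
Let $m$ be a cocycle of weight $w\neq0$ with $m(1\ot B)\subseteq B\ot1$. Then
$m$ is a coboundary. In particular, $H^2(R)^w=0$ for $w<0$.
\end{lema}

\begin{proof}
Let $P=R+\hbar m$. We have $P(1\ot y)=f(y)\ot1$, with $f=(\id+\hbar a)\varphi$
for some $a\in\End B$. Then $T_2^P(1,\eps)=f\ot f$ commutes with $P$, which
means that $(1-t^w)m+\partial a=0$. If $w<0$, the hypothesis holds by Lemma
\ref{lem:supp}.
\end{proof}

\subsection{Weight zero}
In this subsection $M=\A\ot B$, tensor products are over $\A$, and we also write
$V$ for $M(1)$. A \emph{graded deformation} is a solution $P=R+\hbar m$, with
$m$ of weight $0$, such that $P(1\ot1)=1\ot1$. By Lemma \ref{lem:supp}, its
components have bidegrees $(-k,k)$ with $k\geq0$. Let $\sigma$ be the component
of bidegree $(0,0)$, and put
$$L=(\id\ot\,\eps)P:M\ot M\to M,\qquad \delta=P(-\ot1):M\to M\ot M .$$
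Let $L_n$ be the restriction of $L$ to $M(n)\ot M$, and let $\delta_n$ be the
component of $\delta$ in $M(n)\ot M$. We set
$$\eta=L_0,\qquad\psi=\delta_0,\qquad E=L_1,\qquad F=\delta_1 .$$
We regard $\eta$ and $\psi$ as automorphisms of $M$; modulo $\hbar$ they are
$\varphi$ and $\id$. Thus $P(1\ot y)=\eta y\ot1$, and
$P(v\ot1)=\kappa v\ot1+1\ot\psi v$ for $v\in V$, with $\kappa\in\End V$
invertible. For $n\geq1$,
\begin{equation}\label{eq:EF}
\begin{gathered}
E:V\ot M(n-1)\to M(n)\ \text{ is surjective},\\
F:M(n)\to V\ot M(n-1)\ \text{ is split injective},
\end{gathered}
\end{equation}
because this holds modulo $\hbar$, by \eqref{eq:low} and Lemma \ref{lem:R}\,(iii).

\begin{lema}\label{lem:id}
The operator $\sigma$ is a solution, and $\eta\ot\eta$ and $\psi\ot\psi$ commute
with $P$. Moreover, with $n\geq2$,
\begin{align}
(\id\ot\,\psi)\,\sigma\,(\id\ot E)&=(E\ot\id)\,\sigma_2\sigma_1,\label{eq:n1}\\
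\sigma\,(E\ot\eta)&=(\id\ot E)\,\sigma_1\sigma_2,\label{eq:n2}\\
FE&=\kappa\ot\eta\psi-\sigma(\id\ot\,\kappa)\sigma+(\id\ot E)\,\sigma_1(\id\ot F),\label{eq:FE}\\
L_n(E\ot\eta)&=E(\id\ot L_{n-1})-L_{n-1}(\id\ot E)\,\sigma_1,\label{eq:L}\\
(F\ot\psi)\,\delta_n&=(\id\ot\,\delta_{n-1})F-\sigma_1(\id\ot F)\,\delta_{n-1},\label{eq:d}\\
(\id\ot\,\psi)\,P\,(\id\ot\,\eta)&=(L\ot\id)\,P_2\,(\delta\ot\id).\label{eq:rec}
\end{align}
\end{lema}

\begin{proof}
All of these are components of the braid equation. The part in which no degree
changes is the braid equation for $\sigma$. The parts in which strand $1$,
respectively strand $3$, keeps its degree are
$$P_1\sigma_2\sigma_1=\sigma_2\sigma_1P_2,\qquad P_2\sigma_1\sigma_2=\sigma_1\sigma_2P_1 .$$
Putting $1$ on that strand gives the claims about $\eta$ and $\psi$. The first
equation on $M\ot V\ot M$, followed by $\id\ot\,\eps\ot\id$, is \eqref{eq:n1}.
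The second on $V\ot M\ot M$, followed by $\id\ot\id\ot\,\eps$, is \eqref{eq:n2}.

For \eqref{eq:FE}, take the component $V\ot M\ot1\to V\ot M\ot1$. The side
$P_1P_2P_1$ contributes $FE+\sigma(\id\ot\,\kappa)\sigma$, and $P_2P_1P_2$
contributes the other two terms.

Composing with $\id\ot\,\eps\ot\eps$ gives $L(\id\ot L)=L(\id\ot L)P_1$, whose
restriction to $V\ot M(n-1)\ot M$ is \eqref{eq:L}. Restricting to $M\ot1\ot1$
gives $(\id\ot\,\delta)\delta=P_1(\id\ot\,\delta)\delta$, whose component in
$V\ot M(n-1)\ot M$ is \eqref{eq:d}. Finally, \eqref{eq:rec} is the restriction
to $M\ot1\ot M$, followed by $\id\ot\,\eps\ot\id$.
\end{proof}

These identities recover $P$ from its lowest components. The last step of the
argument is a triangular recursion of the kind used in \cite{ABRR}.

\begin{lema}\label{lem:uniq}
Let $P$ and $P'$ be graded deformations that agree in total degree $1$, and
assume that $\sigma=\sigma'$ on $V\ot V$. Then they are conjugate by a graded
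automorphism $f\equiv\id\bmod\hbar$.
\end{lema}

\begin{proof}
Write $M_{\leq n}=\bigoplus_{j\leq n}M(j)$. We construct $f$ on $M_{\leq n}$ so
that it intertwines $E$ and $E'$ on $V\ot M_{\leq n-1}$, $F$ and $F'$ on
$M_{\leq n}$, and $\sigma$ and $\sigma'$ on $M_{\leq n}\ot M_{\leq n}$. The last
condition includes $\eta$ and $\psi$, which are restrictions of $\sigma$. For
$n=1$ take $f=\id$.

Given $f$ on $M_{\leq n}$, equation \eqref{eq:FE} shows that
$(\id\ot f)FE=F'E'(\id\ot f)$ on $V\ot M(n)$. By \eqref{eq:EF}, $E$ and
$E'(\id\ot f)$ are then surjections onto $M(n+1)$ with the same kernel. So $f$
extends bijectively to $M(n+1)$, intertwining $E,E'$ and $F,F'$. It intertwines
$\sigma$ and $\sigma'$ on $M_{\leq n}\ot M(n+1)$ by \eqref{eq:n1}, and then on
$M(n+1)\ot M_{\leq n+1}$ by \eqref{eq:n2}. Modulo $\hbar$ this construction
gives the identity.

After conjugating, we may assume that $\sigma=\sigma'$, $E=E'$ and $F=F'$. By
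\eqref{eq:L}, \eqref{eq:d}, \eqref{eq:EF} and induction on $n$, we get $L=L'$
and $\delta=\delta'$. Suppose that $P\neq P'$, and let $Q$ be the non-zero
component of $P-P'$ of bidegree $(-k,k)$ with $k$ minimal; here $k\geq1$. By
\eqref{eq:rec}, $(\id\ot\,\psi)Q(\id\ot\,\eta)=(\eta\ot\id)Q(\psi\ot\id)$. Since
$\hbar$ divides $Q$, this says that $(1-t^k)Q=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:zero}
The three partial derivatives of \eqref{eq:family} at $(t,1,1)$ form a basis of
$H^2(R)^0$.
\end{prop}

\begin{proof}
The components $1\ot1\to1\ot1$, $1\ot V\to V\ot1$ and $V\ot1\to1\ot V$ of
$R_{t,s,u}$ are the scalars $u$, $ust$ and $us^{-1}$. The same components of a
coboundary of weight $0$ vanish. So the three classes are independent.

Let $P=R+\hbar m$, with $m$ a cocycle of weight $0$. We may conjugate $P$,
multiply it by an element of $1+\hbar\kk$, or replace it by
$(\varphi_s\ot\id)P(\varphi_s^{-1}\ot\id)$ with $s\in1+\hbar\kk$. Each of these
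changes the class of $m$ only by a combination of the three classes.

After rescaling, $P$ is a graded deformation. By Proposition \ref{prop:c}, after
a conjugation, $\sigma$ is a scalar multiple of $c$ on $V\ot V$. As
$\eta\ot\eta$ and $\psi\ot\psi$ commute with $\sigma$, Lemma \ref{lem:skewV}
with $h=e$ shows that $\eta$ and $\psi$ are scalars on $V$. With a suitable $s$
we arrive at
$$\psi|_V=1,\qquad\eta|_V=t',\qquad\sigma|_{V\ot V}=t'\lambda\,c,$$
where $t'\in t+\hbar\kk$ and $\lambda\in1+\hbar\kk$. Since
$\eta E=E(\eta\ot\eta)$ and $\psi E=E(\psi\ot\psi)$, we have $\eta=\varphi_{t'}$
and $\psi=\id$ on $M$. On $V\ot1$, equation \eqref{eq:FE} reads
$\kappa^2=(1-t')\kappa$, so $\kappa=1-t'$. If $\lambda=1$, then $P$ is conjugate
to $R_{t'}$ by Lemma \ref{lem:uniq}, and the proof is complete.

It remains to show that $\lambda=1$. Let $T$ be the tensor algebra of $V$ over
$\A$, with the coproduct $\Delta'$ defined by the braiding $\lambda c$. Define
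$\pi:T\to M$ by
$$\pi(1)=1,\qquad\pi(vz)=\kappa^{-1}E\big(v\ot\eta^{-1}\pi(z)\big).$$
Modulo $\hbar$, this is the projection $T(V)\to B$. For $v\in V_g$ and
$z\in V^{\ot n}$, equation \eqref{eq:n1} gives
$\sigma(v\ot\pi z)=(t'\lambda)^n\pi(gz)\ot v$. Hence the operator
$\kappa^{-1}T_2^P(v,\eps)(\eta\ot\eta)^{-1}$, which commutes with $P$, acts by
$$\pi z\ot\pi z'\longmapsto\pi(vz)\ot\pi z'+\lambda^n\,\pi(gz)\ot\pi(vz').$$
This is the image under $\pi\ot\pi$ of left multiplication by $\Delta'(v)$.
Starting from $1\ot1$, we see that $P$ fixes $(\pi\ot\pi)\Delta'(z)$ for all
$z\in T$.

A vector $x_0+\hbar x_1$ that is fixed by $P$ and killed by $\id\ot\,\eps$ is
zero: Lemma \ref{lem:R}\,(ii) gives first $x_0=0$ and then $x_1=0$. Thus
$\pi(z)=0$ implies $(\pi\ot\pi)\Delta'(z)=0$. Let $d\geq2$ be the least degree
of a relation of $B$; it exists because $\dim B<\infty$. Then $\pi$ is bijective
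in degrees less than $d$, and in degree $d$ its kernel contains an element
$z\not\equiv0\bmod\hbar$. So $z$ is primitive for $\Delta'$. The antipode of $T$
is $\lambda^{d(d-1)/2}S$ in degree $d$, whence $\lambda^{d(d-1)/2}Sz=-z$. As $S$
has finite order, $\lambda^Nz=z$ for some $N>0$. Therefore $\lambda=1$.
\end{proof}

\subsection{Positive weight}
We first construct deformations, by Drinfeld's twisting \cite{D}. Products below
are taken in braided tensor powers of $B$.

\begin{lema}\label{lem:twist}
Let $A$ be a commutative $\kk$-algebra, and let $\Theta\in A\ot(B\ot B)_e$ be an
invertible element with
$(\Delta\ot\id)(\Theta)(\Theta\ot1)=(\id\ot\Delta)(\Theta)(1\ot\Theta)$. Then
$R^\Theta=\widehat\Theta^{-1}R\,\widehat\Theta$ is a solution.
\end{lema}

\begin{proof}
Let $U$ be left multiplication on $B^{\ot3}$ by either side of the hypothesis.
By Lemma \ref{lem:R}\,(i), and since $R$ commutes with $G$, the operator $R_1$
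commutes with left multiplication by $\Delta(B)\ot B$, and $R_2$ with left
multiplication by $B\ot\Delta(B)$. The element $\Theta\ot1$ acts as
$\widehat\Theta_1$. The element $1\ot\Theta$ acts as $\widehat\Theta_2$, because
$\Theta$ has trivial $G$-degree. Hence $U^{-1}R_iU=R^\Theta_i$ for $i=1,2$.
\end{proof}

If $r$ represents an element of $\Tw(V)$, then $\Theta=1+\hbar r$ satisfies the
hypothesis over $\A$, so $[R,\widehat r\,]$ is a cocycle.

Now let $m$ be any cocycle of weight $w>0$, and let $P=R+\hbar m$. Fix a basis
$(z_i)$ of $B^+$ with $z_i\in B(n_i)_{h_i}$, and define $\rho\in B\ot B$ and
$b_i\in\End B$ by
$$
\rho=m(1\ot1),\qquad m(1\ot y)\equiv\sum_ib_i\varphi y\ot z_i\mod B\ot1 .
$$
The map $b_i$ has degree $w-n_i$, and it vanishes if $n_i>w$, by Lemma
\ref{lem:supp}. If $\rho=0$, then $b_i(1)=0$ for all $i$. By Lemma
\ref{lem:vac}, $m$ is a coboundary if all the $b_i$ vanish. We put
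$$D(z)=(R-\id)(z\ot1+1\ot z),\qquad z\in B^+ .$$
By Lemma \ref{lem:R}\,(ii), $\ker D=V$. If $a\in\End B$ has degree $w$ and
$a(1)=z$, then
\begin{equation}\label{eq:cob}
\partial a(1\ot1)=D(z),\qquad
\partial a(1\ot y)\equiv\sum_{h\in G}(h-\id)\varphi y\ot z_h ,
\end{equation}
where the congruence is modulo $\bigoplus_{j<w}B\ot B(j)$.

\begin{lema}\label{lem:pos}
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{n_i=w}b_i\ot D(z_i)=\sum_{h\in G}(h-\id)\ot\rho_h$
in $\End(B)\ot B\ot B$.
\item[(ii)] If $b_j=0$ whenever $n_j>n_i$, then $b_i\ot h_i+\id\ot b_i$ commutes
with $R$.
\item[(iii)] There is $Y\in B^{\ot3}$ of degree $w$ with $\rho\ot1=(R_1-\id)Y$
and $1\ot\rho=(R_2-\id)Y$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) All components of $P$ have $\beta\geq0$. Let $\tau$ be the sum of those with
$\beta=0$, so that
$\tau(1\ot y)=\varphi y\ot1+\hbar\sum_{n_i=w}b_i\varphi y\ot z_i$. The part of
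the braid equation in which strand $3$ keeps its degree is
$P_2\tau_1\tau_2=\tau_1\tau_2P_1$. On $1\ot1\ot y$, with
$Z_i=z_i\ot1+1\ot z_i$, the coefficient of $\hbar$ gives
$$
\varphi^2y\ot\rho+\sum_{n_i=w}b_i\varphi^2y\ot R(Z_i)
=\sum_hh\varphi^2y\ot\rho_h+\sum_{n_i=w}b_i\varphi^2y\ot Z_i .
$$

(ii) Let $\xi$ be the coordinate functional of $z_i$. Since $R$ does not raise
the degree of its first strand,
$T_2^P(1,\xi)=\hbar\,(b_i\ot h_i+\id\ot b_i)(\varphi\ot\varphi)$.

(iii) Write $T_3^P(1,\eps)=\varphi^{\ot3}+\hbar T'$. Then
$[m_k,\varphi^{\ot3}]+[R_k,T']=0$ for $k=1,2$. Evaluate on $1\ot1\ot1$, and take
$Y=(t^w-1)^{-1}T'(1\ot1\ot1)$.
\end{proof}

\begin{lema}\label{lem:skewB}
Let $b\in\End B$ have degree $d\geq0$, with $b(1)=0$, and suppose that
$b\ot h+\id\ot b$ commutes with $R$ for some $h\in G$. If $d>0$ or $b(V)=0$,
then $b=0$.
\end{lema}

\begin{proof}
Let $L=(\id\ot\,\eps)R$. As $\eps b=0$, we have
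$bL(x\ot y)=L(bx\ot hy)+L(x\ot by)$. For $x=1$ this gives $b\varphi=\varphi b$,
so $b=0$ if $d>0$. If $d=0$ and $b(V)=0$, then $x\in V$ gives $b(xy)=x\,b(y)$,
so again $b=0$.
\end{proof}

\begin{prop}\label{prop:pos}
The map $r\mapsto[R,\widehat r\,]$ induces an isomorphism
$\Tw(V)\to\bigoplus_{w>0}H^2(R)^w$.
\end{prop}

\begin{proof}
Let $r=\Delta(z)-z\ot1-1\ot z$ with $z\in B_e^+$, and let $a$ be left
multiplication by $z$. Then $[R,\widehat r\,]=-\partial a$, so the map is well
defined. Conversely, let $r$ be homogeneous of degree $w$ and suppose that
$[R,\widehat r\,]=\partial a$, with $a$ of degree $w$. Put $z=a(1)$. Evaluating
on $1\ot1$ and using Lemma \ref{lem:R}\,(ii), we get
$r-z\ot1-1\ot z\in\Delta(B)$. By the counit, this element is $-\Delta(z)$.
Taking components of trivial $G$-degree, we see that $r$ is zero in $\Tw(V)$. So
the map is injective.

For surjectivity, let $m$ be a cocycle of weight $w>0$.

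\smallbreak
\emph{Assume first that $w=1$.} Since $D(V)=0$ and $G$ acts faithfully, Lemma
\ref{lem:pos}\,(i) gives $\rho_h=0$ for $h\neq e$. As $V_e=0$, we get $\rho=0$.
Only the $b_i$ with $n_i=1$ can be non-zero. They have degree $0$, and
$h_i\in X$. By Lemmas \ref{lem:pos}\,(ii) and \ref{lem:skewV},
$b_i|_V\in\kk(\id-h_i)$. By \eqref{eq:cob}, after adding a coboundary we have
$b_i(V)=0$ for all $i$, and still $\rho=0$. Then all $b_i$ vanish by Lemma
\ref{lem:skewB}, and $m$ is a coboundary.

\smallbreak
\emph{Assume now that $w\geq2$.} The map $D$ preserves the $G$-degree, so Lemma
\ref{lem:pos}\,(i) shows that $\rho_h\in D(B(w))$ for $h\neq e$. By
\eqref{eq:cob}, after adding a coboundary we may assume that $\rho=\rho_e$. Let
$Y$ be as in Lemma \ref{lem:pos}\,(iii). Applying $\eps$ to the last factor, we
find $r$ of degree $w$ with $\rho=(R-\id)r$. We may take $r=r_e$ and, after
subtracting an element of $\Delta(B_e)$, also $(\eps\ot\id)r=0$. Put
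$z=(\id\ot\,\eps)r$. By Lemma \ref{lem:R}\,(ii), there are $r',r''$ such that
\begin{equation}\label{eq:Y}
Y=r\ot1+(\Delta\ot\id)r'=1\ot r+(\id\ot\Delta)r'' .
\end{equation}
Apply $\eps$ to the first, second and third factor in turn. With
$p=(\eps\ot\id)r''$, we obtain
$$
r'=r+\Delta(p),\qquad r''=r'+z\ot1,\qquad r+\Delta(z+p)=1\ot z+r'' .
$$
Hence $z$ is primitive. Its degree is at least $2$, so $z=0$. Thus
$r\in(B^+\ot B^+)_e$ and $r'=r''=r+\Delta(p)$, and \eqref{eq:Y} says that $r$
represents an element of $\Tw(V)$.

Replacing $m$ by $m-[R,\widehat r\,]$, we may assume that $\rho=0$. As $D$ is
injective on $B(w)$, Lemma \ref{lem:pos}\,(i) gives $b_i=0$ for $n_i=w$. The
remaining $b_i$ have positive degree. They vanish by Lemmas \ref{lem:pos}\,(ii)
and \ref{lem:skewB} and descending induction on $n_i$. So $m$ is a coboundary.
\end{proof}

\subsection{Proof of Theorem A}
The negative weights contribute nothing to $H^2(R)$, by Lemma \ref{lem:vac}.
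Weight $0$ contributes $\kk^3$, by Proposition \ref{prop:zero}, and the positive
weights contribute $\Tw(V)$, by Proposition \ref{prop:pos}.\qed

\subsection{The Fomin-Kirillov algebras}
For $n=3,4,5$, the algebra $\FK_n$ is the Nichols algebra of a self-dual
Yetter-Drinfeld module $V$ over $\s_n$, with a basis $(x_g)$ indexed by the
transpositions. It is defined by quadratic relations, which include $x_g^2=0$;
see \cite{MS,GG}.

\begin{cor}\label{cor:FK}
For $B=\FK_n$, $n=3,4,5$, we have $\dim H^2(R_t)=3+\binom n2$. For $\FK_3$, the
space of cocycles has dimension $148$.
\end{cor}

\begin{proof}
The complex that defines $\Tw(V)$ is the part of trivial $G$-degree of the dual
of the reduced bar complex of $B^*$. Its second cohomology is therefore dual to
the space of minimal relations of $B^*$ of trivial $G$-degree. The algebra $B^*$
is $\toba(V^*)$, up to passing to the opposite algebra, so here it is quadratic.
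Hence $\Tw(V)$ is concentrated in degree $2$. Since $B(2)_e=0$, it equals
$(V\ot V)_e$, which has the basis $(x_g\ot x_g)$.

Next we show that $\ker\partial$ is spanned by $\id$ and the degree operator.
Let $a$ have degree $d$ and $\partial a=0$. We may assume that $a(1)=0$. This is
clear if $d<0$; if $d=0$, subtract a scalar; and if $d>0$, then \eqref{eq:cob}
gives $a(1)\in V_e=0$. Now $\partial a(1\ot y)=0$ gives $a\varphi=\varphi a$, so
$a=0$ unless $d=0$. In that case $a|_V$ is a scalar, by Lemma \ref{lem:skewV},
and $a$ is a multiple of the degree operator, by Lemma \ref{lem:skewB}. Thus for
$\FK_3$ the cocycles form a space of dimension $(12^2-2)+6=148$.
\end{proof}

This applies over $\mathbb Q(t)$, since dimensions do not change under extension
of scalars.

\begin{exa}\label{exa:FK}
Let $B=\FK_n$, fix a transposition $g$, and put $r=x_g\ot x_g$. Then
$\widehat r\,(y\ot z)=x_g(g\cdot y)\ot x_gz$. As $x_g^2=0$, the element
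$\Theta=1+\lambda r$ satisfies the hypothesis of Lemma \ref{lem:twist} for every
$\lambda\in\kk$. So
$$(\id-\lambda\widehat r\,)\,R_t\,(\id+\lambda\widehat r\,)$$
is a family of solutions. It sends $1\ot1$ to $1\ot1-\lambda(1+t)\,x_g\ot x_g$.
By Theorem \ref{thm:A}, no change of basis takes it into the family
\eqref{eq:family}, even to first order in $\lambda$. The same construction for
the exterior algebra in one variable gives a solution that appears in \cite{Hi}.
\end{exa}

\section{Formal deformations and knot polynomials}\label{sec:formal}

\subsection{The invariant of a long knot}
A solution $P$ on $M$ is \emph{rigid} if the partial transposes of $P$ and
$P^{-1}$ are invertible. A rigid solution defines an invariant
$J_P(K)\in\End M$ of long knots \cite{K,GK}. It is computed on a diagram of
writhe zero, by composing tensor products of $P^{\pm1}$, of their partial
transposes and the inverses of these, and of evaluation and coevaluation maps.
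The solution $R_t$ is rigid \cite[Theorems 3.5 and 3.6]{GK}, and the knot
polynomial is $J_K(t)=\eps\big(J_{R_t}(K)(1)\big)$. A formal deformation of a
rigid solution is rigid.

The construction makes sense for any object with a dual in a monoidal category,
and it commutes with monoidal functors. In particular, it commutes with
conjugation. We need three further consequences.

\begin{enumerate}
\item[(J1)] $P(\id\ot J_P(K))=(J_P(K)\ot\id)P$; that is, the knot slides through
a crossing. Indeed, $(M,P)$ is an object with a dual in the monoidal category of
modules $U$ equipped with an isomorphism $M\ot U\to U\ot M$. By the braid
equation $P$ is a morphism there, hence so is $J_P(K)$.

\item[(J2)] Suppose that $M$ is graded, that $P$ has only components of weight
$\geq0$, and that its component $\bar P$ of weight $0$ is a rigid solution. Then
$J_P(K)$ does not lower degrees, and its component of degree $0$ is
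$J_{\bar P}(K)$. Indeed, passing from filtered modules to associated graded
modules is a monoidal functor.

\item[(J3)] If $P$ has weight $0$, and $s,u$ are invertible scalars, then $P$ and
$u(\varphi_s\ot\id)P(\varphi_s^{-1}\ot\id)$ have the same invariant. The factor
$u$ cancels because the writhe is zero. The factor $s$ is a twist in the sense
of \cite{Re}: place $M(n)$ in degree $(n,1)\in\mathbb Z^2$, and give the identity
functor on $\mathbb Z^2$-graded modules the tensor structure defined by the
bicharacter $((n,k),(n',k'))\mapsto s^{nk'}$.
\end{enumerate}

For $\FK_3$ and $P=R_t$, the next statement was observed experimentally in
\cite{GL}.

\begin{lema}\label{lem:scalar}
Let $P$ be a solution on $B[[\hbar]]$ with $P\equiv R\bmod\hbar$. Then $J_P(K)$
is a scalar.
\end{lema}

\begin{proof}
Let $f\in\End B$ satisfy $R(\id\ot f)=(f\ot\id)R$. By \eqref{eq:low}, $f$
commutes with $\varphi$ and with left multiplication by $V$. So $f(1)\in\kk1$,
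and $f$ is a scalar. By (J1) and induction, every coefficient of the power
series $J_P(K)$ is a scalar.
\end{proof}

\subsection{Proof of Theorem B}
By Lemma \ref{lem:scalar}, conjugation does not change $J_P(K)$.

Write $P=\sum_n\hbar^nP^{(n)}$, and suppose that $P^{(0)},\dots,P^{(n-1)}$ have
no components of negative weight. Then the coefficient of $\hbar^n$ in the braid
equation shows that the part of $P^{(n)}$ of negative weight is a cocycle of
$R$. By Lemma \ref{lem:vac}, it is removed by conjugating with some
$\id+\hbar^na$. The product of these conjugations converges, so we may assume
that $P$ has only components of weight $\geq0$. Its component $\bar P$ of weight
$0$ is then a solution that deforms $R$. By (J2) and Lemma \ref{lem:scalar},
$J_P(K)=J_{\bar P}(K)$.

Suppose that $\bar P\equiv R_{t',s,u}\bmod\hbar^n$, for power series $t',s,u$
with constant terms $t,1,1$; this holds for $n=1$. The coefficient of $\hbar^n$
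in the difference of these two solutions is a cocycle of weight $0$. By
Proposition \ref{prop:zero}, we can remove it by conjugating $\bar P$ with some
$\id+\hbar^na$, where $a$ has degree $0$, and changing $t',s,u$ by multiples of
$\hbar^n$. In the limit, $\bar P$ is conjugate to some $R_{t',s,u}$. The series
$t'$ does not depend on $K$, and by (J3) and Lemma \ref{lem:scalar},
$$J_P(K)=J_{\bar P}(K)=J_{R_{t'}}(K)=J_K(t')\id .$$
This proves the theorem.\qed

\end{document}
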